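\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\blam}{{\boldsymbol \lambda}}
\newcommand{\bzeta}{{\boldsymbol \zeta}}
\newcommand{\lam}{\lambda}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
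\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Commutative realizations: a short proof]
{Commutative realizations of multipliers on the Arveson space:
a short proof of a theorem of Ball, Bolotnikov and Fang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Bolotnikov and Fang proved that a contractive multiplier $S$ of the
Arveson space has a weakly coisometric realization with commuting state
operators exactly when its de Branges--Rovnyak space $\cH(K_S)$ is invariant
under the backward shifts and satisfies the difference-quotient inequality.
We give a short, self-contained proof for arbitrary coefficient spaces.
Both implications come from one identity for the defect operator of the
output pair, and the input operator is given by a formula. Neither Parrott's
completion theorem nor the structure theory of observability operators is
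needed. The same argument yields the characterization of inner multipliers
by strongly stable realizations. A polynomial example shows that
backward-shift invariance alone is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\B^d$ be the open unit ball of $\C^d$ and let
$$
k_d(\blam,\bzeta)=\frac{1}{1-\langle\blam,\bzeta\rangle}
\qquad(\blam,\bzeta\in\B^d).
$$
Given a Hilbert space $\cY$, the \emph{Arveson space} $\cH_\cY(k_d)$ is the
Hilbert space of $\cY$-valued functions with reproducing kernel $k_dI_\cY$.
We use the usual multi-index notation and write $c_\bn=|\bn|!/\bn!$ for the
multinomial coefficients. Then $\cH_\cY(k_d)$ consists of the power series
\begin{equation}\label{series}
f(\blam)=\sum_{\bn\in{\mathbb Z}_+^d}c_\bn\,\widehat f(\bn)\,\blam^\bn
\quad\text{with}\quad
\|f\|^2=\sum_{\bn\in{\mathbb Z}_+^d}c_\bn\|\widehat f(\bn)\|^2<\infty .
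\end{equation}
Note that $\widehat f(\bn)$ is the Taylor coefficient divided by $c_\bn$.
The \emph{backward shifts} $M_{\lam_1}^*,\dots,M_{\lam_d}^*$ are the adjoints,
always taken in $\cH_\cY(k_d)$, of the operators of multiplication by the
coordinates.

The \emph{Schur class} $\cS_d(\cU,\cY)$ consists of the functions
$S\colon\B^d\to\cL(\cU,\cY)$ for which $M_S\colon f\mapsto Sf$ is a
contraction from $\cH_\cU(k_d)$ to $\cH_\cY(k_d)$. Membership in this class
is equivalent to positivity of the kernel
\begin{equation}\label{KS}
K_S(\blam,\bzeta)=\frac{I_\cY-S(\blam)S(\bzeta)^*}{1-\langle\blam,\bzeta\rangle},
\end{equation}
since both conditions say that
$k_d(\cdot,\bzeta)y\mapsto k_d(\cdot,\bzeta)S(\bzeta)^*y$ extends to a
contraction, namely $M_S^*$. In that case
\begin{equation}\label{defectS}
(I-M_SM_S^*)\,k_d(\cdot,\bzeta)y=K_S(\cdot,\bzeta)y
\qquad(\bzeta\in\B^d,\ y\in\cY).
\end{equation}
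The space $\cH(K_S)$ with reproducing kernel $K_S$ is the
\emph{de Branges--Rovnyak space} of $S$. It is contained in $\cH_\cY(k_d)$
because the kernel $k_dI_\cY-K_S$ is positive. For these basic facts on
reproducing kernels see \cite{aron, PR}.

A \emph{contractive realization} of a function
$S\colon\B^d\to\cL(\cU,\cY)$ is a contraction
\begin{equation}\label{U}
\bU=\begin{bmatrix}A&B\\ C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX^d\\ \cY\end{bmatrix},
\qquad
A=\begin{bmatrix}A_1\\ \vdots\\ A_d\end{bmatrix},
\end{equation}
where $\cX$ is a Hilbert space, such that
\begin{equation}\label{real}
S(\blam)=D+C(I-Z(\blam)A)^{-1}Z(\blam)B,\qquad
Z(\blam)=\begin{bmatrix}\lam_1I_\cX&\cdots&\lam_dI_\cX\end{bmatrix}.
\end{equation}
It is \emph{commutative} if the entries of $\bA=(A_1,\dots,A_d)$ commute.
Every Schur-class function has a unitary realization \cite{AM, BTV}, a fact
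that we shall not use. The following notion comes from \cite{BTV, BBF2a}.

\begin{definition}\label{D:weak}
A contractive realization $\bU$ is \emph{weakly coisometric} if
$\|\bU^*v\|=\|v\|$ for all $v\in\cD\oplus\cY$, where
$$
\cD=\overline{\operatorname{span}}\,
\{Z(\bzeta)^*(I-A^*Z(\bzeta)^*)^{-1}C^*y\colon\ \bzeta\in\B^d,\ y\in\cY\}
\subset\cX^d.
$$
\end{definition}

Ball, Bolotnikov and Fang \cite[Theorem 3.5]{BBF} proved that
$S\in\cS_d(\cU,\cY)$ has a commutative weakly coisometric realization if and
only if $\cH(K_S)$ is invariant under the backward shifts and satisfies the
\emph{difference-quotient inequality}
\begin{equation}\label{dq}
\sum_{j=1}^d\|M_{\lam_j}^*f\|^2_{\cH(K_S)}+\|f(0)\|^2_\cY
\le\|f\|^2_{\cH(K_S)}\qquad(f\in\cH(K_S)).
\end{equation}
From this they derived a characterization of inner multipliers
\cite[Theorem 4.3]{BBF}. Our purpose is to give simpler proofs of both
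results.

The proof in \cite{BBF}, to which the later accounts \cite{BB2, MR} refer,
rests on two companion papers. Necessity is deduced from the description of
ranges of observability operators in \cite[Theorem 3.15]{BBF1}. For
sufficiency, $A$ and $C$ are prescribed, and the difficulty is to find a $B$
that realizes $S$ and keeps $\bU$ contractive. This is done in
\cite[Lemma 2.3, Theorems 2.4 and 3.1]{BBF2a}. There one constructs an
isometry $\cD\oplus\cY\to\cX\oplus\cU$ and identifies its four blocks. It
cannot simply be extended by zero, since $A^*$ is already prescribed on
$\cD^\perp$. One therefore splits $\cX^d=\cD^\perp\oplus\cD$ and obtains the
missing corner $B^*|_{\cD^\perp}$ from Parrott's theorem \cite{Parrott}.

We instead remove the known column $T=\sbm{A\\ C}$ \emph{before} constructing
an isometry. Put $\Delta=(I-TT^*)^{1/2}$. The kernel identity then gives a
partial isometry $W$ with values in $\cU$ alone, and
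$$
\bU=\begin{bmatrix}T&\Delta W^*\end{bmatrix}
$$
is the required colligation. No completion problem arises, and no blocks have
to be matched with $A$ and $C$. For necessity we use the same identity and
the fact that the backward shifts act by translation on the coefficients in
\eqref{series}.

The tools are classical. Lemma \ref{L:gram} is the ``lurking isometry''
argument of \cite{AM, BTV}. Factoring through a defect operator goes back to
Douglas \cite{Douglas}, and is also the first step in the usual proofs of
Parrott's theorem. The normalization \eqref{series} and the telescoping sum
in Section \ref{S:inner} go back to Drury \cite{Drury}. The closest precedent
for the formula above is in \cite{BBF2a} itself. In Theorem 2.2 of that
paper $I-TT^*$ is factored to produce \emph{some} Schur-class function from a
given pair $(C,\bA)$, and in Theorem 2.11 all functions with the same kernel
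are described. Our point is that this device already realizes a
\emph{prescribed} function. The existence of $B$ is treated again in
\cite[Theorem 2.10]{BB1} and, as a correspondence between solutions of two
Gleason problems, by Jury \cite{Jury} and by Jury and Martin
\cite[Theorem 4.4]{JM}; see Remark \ref{R:B}.

Section \ref{S:weak} determines which output pairs occur in weakly
coisometric realizations of a given function. Section \ref{S:com} contains
the main theorem and an example showing that \eqref{dq} cannot be omitted.
Section \ref{S:inner} treats inner multipliers.

\section{Weakly coisometric realizations with a given output pair}
\label{S:weak}

We begin with the uniqueness of the factorization of a positive kernel.

\begin{lemma}\label{L:gram}
Let $G_i\colon\B^d\to\cL(\cX_i,\cY)$, $i=1,2$, satisfy
$$
G_1(\blam)G_1(\bzeta)^*=G_2(\blam)G_2(\bzeta)^*
\qquad(\blam,\bzeta\in\B^d).
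$$
Then there is a partial isometry $W\colon\cX_1\to\cX_2$, whose initial space
is the closed span of the vectors $G_1(\bzeta)^*y$, such that
$WG_1(\bzeta)^*=G_2(\bzeta)^*$ for all $\bzeta$.
\end{lemma}

\begin{proof}
The assignment $G_1(\bzeta)^*y\mapsto G_2(\bzeta)^*y$ preserves inner
products, so it extends to an isometry on the closed span. Let $W$ be zero
on the orthogonal complement.
\end{proof}

A pair $(C,\bA)$ with $C\in\cL(\cX,\cY)$ and $\bA\in\cL(\cX)^d$ is called
\emph{contractive}, respectively \emph{isometric}, if the column
$T=\sbm{A\\ C}\colon\cX\to\cX^d\oplus\cY$ has that property. For a
contractive pair we have $\|Z(\blam)A\|<1$ on $\B^d$, and we set
\begin{equation}\label{HF}
\begin{gathered}
H(\blam)=C(I-Z(\blam)A)^{-1},\qquad
F(\blam)=\begin{bmatrix}H(\blam)Z(\blam)&I_\cY\end{bmatrix},\\
\Delta=(I-TT^*)^{1/2}.
\end{gathered}
\end{equation}
The next statement combines Proposition 1.5 and Theorem 2.4 of \cite{BBF2a}.
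Its proof contains the main simplification.

\begin{theorem}\label{T:pair}
Let $S\colon\B^d\to\cL(\cU,\cY)$ be any function. A contractive pair
$(C,\bA)$ is part of a weakly coisometric realization of $S$ if and only if
\begin{equation}\label{KH}
K_S(\blam,\bzeta)=H(\blam)H(\bzeta)^*\qquad(\blam,\bzeta\in\B^d).
\end{equation}
\end{theorem}

\begin{proof}
We have $F(\blam)T=H(\blam)Z(\blam)A+C=H(\blam)$ and
$Z(\blam)Z(\bzeta)^*=\langle\blam,\bzeta\rangle I_\cX$. Hence
$$
F(\blam)\Delta^2F(\bzeta)^*
=I_\cY-(1-\langle\blam,\bzeta\rangle)H(\blam)H(\bzeta)^*,
$$
so that \eqref{KH} is equivalent to
\begin{equation}\label{key}
F(\blam)\Delta^2F(\bzeta)^*=S(\blam)S(\bzeta)^*.
\end{equation}
The vectors $F(\bzeta)^*y$ have closed span $\cD\oplus\cY$, because
$F(0)^*y=0\oplus y$. Write $\bU=\begin{bmatrix}T&R\end{bmatrix}$ with
$R=\sbm{B\\ D}$. Then \eqref{real} reads $S(\blam)=F(\blam)R$, and
$\|\bU^*v\|^2=\|v\|^2-\|\Delta v\|^2+\|R^*v\|^2$. Thus $\bU$ is a weakly
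coisometric realization of $S$ exactly when
\begin{enumerate}
\item[(a)] $R^*F(\bzeta)^*=S(\bzeta)^*$ for all $\bzeta$, and
\item[(b)] $\|R^*v\|\le\|\Delta v\|$ for all $v\in\cX^d\oplus\cY$, with
equality on $\cD\oplus\cY$.
\end{enumerate}
If such an $R$ exists, polarizing the equality in (b) and using (a) gives
\eqref{key}. Conversely, if \eqref{key} holds, Lemma \ref{L:gram} gives a
partial isometry $W\colon\cX^d\oplus\cY\to\cU$ which is isometric on
$\Delta(\cD\oplus\cY)$ and satisfies $W\Delta F(\bzeta)^*=S(\bzeta)^*$.
Then $R^*=W\Delta$ satisfies (a) and (b).
\end{proof}

\section{Realizations with commuting state operators}\label{S:com}

Two standard formulas for the backward shifts are needed. By \eqref{series},
$\langle f,\blam^\bn y\rangle=\langle\widehat f(\bn),y\rangle$ for
$f\in\cH_\cY(k_d)$ and $y\in\cY$. Since
$\lam_j\blam^\bn=\blam^{\bn+e_j}$, where $e_j$ is the $j$-th unit vector, it
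follows that
\begin{equation}\label{translate}
\widehat{M_{\lam_j}^*f}\,(\bn)=\widehat f(\bn+e_j).
\end{equation}
Secondly,
\begin{equation}\label{gleason}
\sum_{j=1}^dM_{\lam_j}M_{\lam_j}^*f=f-f(0)\qquad(f\in\cH_\cY(k_d)).
\end{equation}
Indeed, for $f=k_d(\cdot,\bzeta)y$ both sides equal
$\langle\cdot,\bzeta\rangle k_d(\cdot,\bzeta)y$, and these functions span a
dense subspace.

\begin{theorem}[{\cite[Theorem 3.5]{BBF}}]\label{T:main}
For $S\in\cS_d(\cU,\cY)$ the following are equivalent.
\begin{enumerate}
\item $S$ has a commutative weakly coisometric realization.
\item $\cH(K_S)$ is invariant under $M_{\lam_1}^*,\dots,M_{\lam_d}^*$ and
inequality \eqref{dq} holds.
\end{enumerate}
In this case the realization in {\rm(1)} can be chosen with
\begin{equation}\label{model}
\cX=\cH(K_S),\qquad A_j=M_{\lam_j}^*|_{\cH(K_S)},\qquad Cf=f(0),\qquad D=S(0).
\end{equation}
\end{theorem}

\begin{proof}
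Let $E(\blam)\colon\cH(K_S)\to\cY$ be evaluation at $\blam$, so that
$K_S(\blam,\bzeta)=E(\blam)E(\bzeta)^*$.

(2)$\Rightarrow$(1). Define $\bA$ and $C$ by \eqref{model}. The $A_j$
commute, and \eqref{dq} says that $(C,\bA)$ is contractive. Evaluating
\eqref{gleason} at $\blam$ gives $E(\blam)(I-Z(\blam)A)=C$, that is,
\begin{equation}\label{HE}
H(\blam)=E(\blam).
\end{equation}
So \eqref{KH} holds, and Theorem \ref{T:pair} supplies the realization.
Setting $\blam=0$ in \eqref{real} gives $D=S(0)$.

(1)$\Rightarrow$(2). By Theorem \ref{T:pair},
$E(\blam)E(\bzeta)^*=H(\blam)H(\bzeta)^*$. The vectors $E(\bzeta)^*y$ span a
dense subspace of $\cH(K_S)$, so Lemma \ref{L:gram} gives an isometry
$J\colon\cH(K_S)\to\cX$ with $E(\blam)J^*=H(\blam)$. As the $A_j$ commute,
the multinomial theorem gives
\begin{equation}\label{expand}
(J^*x)(\blam)=H(\blam)x
=\sum_{N\ge0}C\Big(\sum_{j=1}^d\lam_jA_j\Big)^Nx
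=\sum_{\bn}c_\bn\,(C\bA^\bn x)\,\blam^\bn ,
\end{equation}
where $\bA^\bn=A_1^{n_1}\cdots A_d^{n_d}$. Thus
$\widehat{J^*x}(\bn)=C\bA^\bn x$, and \eqref{translate} yields
$M_{\lam_j}^*J^*x=J^*A_jx$. Given $f\in\cH(K_S)$, take $x=Jf$, so that
$J^*x=f$. Then
\begin{equation}\label{compress}
M_{\lam_j}^*f=J^*A_jJf\in\cH(K_S),\qquad f(0)=CJf.
\end{equation}
Hence the left side of \eqref{dq} is at most
$\|TJf\|^2\le\|f\|^2_{\cH(K_S)}$.
\end{proof}

As in \cite{BBF}, a contractive realization satisfying \eqref{model} is
called a \emph{functional-model realization}, and a realization is
\emph{observable} if $H(\cdot)x\equiv0$ only for $x=0$. Two realizations are
\emph{unitarily equivalent} if a unitary map between the state spaces carries
one to the other. The proof above also gives the accompanying uniqueness
theorem.

\begin{corollary}[{\cite[Theorem 3.6]{BBF}}]
Each observable commutative weakly coisometric realization of
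$S\in\cS_d(\cU,\cY)$ is unitarily equivalent to a unique functional-model
realization.
\end{corollary}

\begin{proof}
Observability makes $J^*$ injective, hence unitary. By \eqref{compress},
$J^*$ carries the given realization to a functional-model realization. If a
unitary $V\colon\cX\to\cH(K_S)$ also does so, then \eqref{HE} for the model
pair gives $E(\blam)V=C(I-Z(\blam)A)^{-1}=E(\blam)J^*$ for all $\blam$.
Hence $V=J^*$.
\end{proof}

\begin{remark}\label{R:B}
The input operator constructed above can be written without square roots.
The operator $R=\Delta W^*$ vanishes on $\{u\in\cU\colon S(\cdot)u\equiv0\}$.
On the orthogonal complement it is determined by
$$
RS(\bzeta)^*=\Delta W^*W\Delta F(\bzeta)^*=\Delta^2F(\bzeta)^*
=F(\bzeta)^*-TH(\bzeta)^*.
$$
For the pair \eqref{model}, the components $B_j$ of $B$ therefore satisfy
$$
B_jS(\bzeta)^*y=(\overline\zeta_jI-M_{\lam_j}^*)K_S(\cdot,\bzeta)y .
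$$
This is the relation between Gleason solutions found in \cite{Jury} and
\cite[Theorem 4.4]{JM}; see also \cite{MR}.
\end{remark}

Theorem \ref{T:main} is sometimes summarized with invariance as the only
condition, for instance in the abstract of \cite{BBF}. The inequality is in
fact needed.

\begin{example}\label{E:needed}
Let $d=2$ and
$$
S(\blam)=\frac1{\sqrt2}\begin{bmatrix}\lam_2&\sqrt2\,\lam_1^2&\lam_2^2&
\sqrt3\,\lam_1^2\lam_2&\sqrt3\,\lam_1\lam_2^2\end{bmatrix}.
$$
With $s=\lam_1\overline\zeta_1$ and $t=\lam_2\overline\zeta_2$ we have
\begin{align*}
1-S(\blam)S(\bzeta)^*&=1-\tfrac12\left(t+2s^2+t^2+3s^2t+3st^2\right)\\
&=(1-s-t)\left(1+s+\tfrac12t+\tfrac32st\right).
\end{align*}
So $K_S=1+s+\frac12t+\frac32st$ is positive and $S\in\cS_2(\C^5,\C)$. The
monomials $1,\lam_1,\lam_2,\lam_1\lam_2$ form an orthogonal basis of
$\cH(K_S)$, with squared norms $1,1,2,\frac23$. By \eqref{translate} their
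span is invariant under both backward shifts. For $f=\lam_1\lam_2$, however,
$M_{\lam_1}^*f=\lam_2/2$ and $M_{\lam_2}^*f=\lam_1/2$, whence
$$
\|M_{\lam_1}^*f\|^2_{\cH(K_S)}+\|M_{\lam_2}^*f\|^2_{\cH(K_S)}
=\tfrac12+\tfrac14>\tfrac23=\|f\|^2_{\cH(K_S)}.
$$
Thus $S$ has no commutative weakly coisometric realization.
\end{example}

\section{The case of inner multipliers}\label{S:inner}

A function $S\in\cS_d(\cU,\cY)$ is \emph{inner} if $M_S$ is a partial
isometry. A commuting tuple $\bA$ is \emph{strongly stable} if, for every
$x\in\cX$,
$$
\sigma_N(x):=\sum_{|\bn|=N}c_\bn\|\bA^\bn x\|^2
=\sum_{j_1,\dots,j_N=1}^d\|A_{j_1}\cdots A_{j_N}x\|^2
\longrightarrow0\quad\text{as }N\to\infty.
$$

\begin{theorem}[{\cite[Theorem 4.3]{BBF}}]\label{T:inner}
For a function $S\colon\B^d\to\cL(\cU,\cY)$ the following are equivalent.
\begin{enumerate}
\item $S$ is an inner multiplier.
\item $S$ has a weakly coisometric realization in which $(C,\bA)$ is
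isometric and $\bA$ is commutative and strongly stable.
\end{enumerate}
In this case the realization in {\rm(2)} can be chosen of the form
\eqref{model}.
\end{theorem}

\begin{proof}
Let $(C,\bA)$ be any isometric pair with $\bA$ commutative, and put
$\cO x=H(\cdot)x$. Summing the equality $\|Tw\|^2=\|w\|^2$ over the vectors
$w=A_{j_1}\cdots A_{j_N}x$ gives
$$
\sum_{|\bn|=N}c_\bn\|C\bA^\bn x\|^2=\sigma_N(x)-\sigma_{N+1}(x).
$$
Now sum over $N$, using \eqref{series} and the expansion of $H(\blam)x$ in
\eqref{expand}:
$$
\|\cO x\|^2_{\cH_\cY(k_d)}=\|x\|^2-\lim_{N\to\infty}\sigma_N(x).
$$
So for such a pair, $\bA$ is strongly stable if and only if
$\cO\colon\cX\to\cH_\cY(k_d)$ is an isometry.

(2)$\Rightarrow$(1). Theorem \ref{T:pair} gives \eqref{KH}. Hence $K_S$ is
positive and $S\in\cS_d(\cU,\cY)$. Since
$\cO^*k_d(\cdot,\bzeta)y=H(\bzeta)^*y$, it also follows that
$\cO\cO^*k_d(\cdot,\bzeta)y=K_S(\cdot,\bzeta)y$. By \eqref{defectS},
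$I-M_SM_S^*=\cO\cO^*$. This is a projection because $\cO$ is an isometry, so
$M_S$ is a partial isometry.

(1)$\Rightarrow$(2). Here $I-M_SM_S^*$ is the orthogonal projection onto
$\cN=(\operatorname{Ran}M_S)^\perp$. By \eqref{defectS} the reproducing
kernel of $\cN$ is $K_S$, so $\cH(K_S)=\cN$ with equality of norms. The
space $\cN$ is invariant under each $M_{\lam_j}^*$, because
$\operatorname{Ran}M_S$ is invariant under $M_{\lam_j}$. Taking the inner
product of \eqref{gleason} with $f$ shows that \eqref{dq} holds with
equality. Theorem \ref{T:main} now gives a commutative weakly coisometric
realization of the form \eqref{model}, and its pair $(C,\bA)$ is isometric.
By \eqref{HE}, $\cO$ is the inclusion of $\cN$ in $\cH_\cY(k_d)$. This is an
isometry, so $\bA$ is strongly stable.
\end{proof}

\end{document}
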